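\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[Nef anti-canonical divisors and Ricci curvature]
{On the Ricci curvature of manifolds with nef anti-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a projective manifold of dimension $n$ whose anti-canonical divisor is nef of numerical dimension at least $n-1$ has almost non-negative Ricci curvature in the sense of Gromov. The metrics can be taken K\"ahler if the manifold is defined over a number field. As a consequence, a compact K\"ahler manifold of any dimension with nef anti-canonical bundle has almost non-negative Ricci curvature if its rationally connected fibre has dimension at most $3$. For the proof, we establish a quantitative form of nefness by an arithmetic argument.
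\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Demailly, Peternell and Schneider showed in \cite{dps93} that a compact K\"ahler manifold $X$ with nef anti-canonical bundle carries, for every $\varepsilon>0$, a K\"ahler metric $\omega_\varepsilon$ in a fixed class with $\Ric(\omega_\varepsilon)\geq-\varepsilon\omega_\varepsilon$. Their construction gives no control of the diameter. Recall that a closed manifold has \emph{almost non-negative Ricci curvature} if for every $\eta>0$ it carries a Riemannian metric $g$ with
\[
\diam(g)^2\cdot\Ric(g)\geq-\eta g.
\]
One is thus led to the following question.

\begin{ques}\label{ques.main}
Let $X$ be a compact K\"ahler manifold such that $-K_X$ is nef. Does $X$ have almost non-negative Ricci curvature?
\end{ques}

The results of \cite{dps93, paun} on the fundamental group were obtained by working around this question. The answer is affirmative by Yau's theorem \cite{yau} when $-K_X$ has a smooth semipositive metric. More generally, the diameter estimates of \cite{fgs, gpss, ggz} apply when the volume densities of the $\omega_\varepsilon$ satisfy a uniform integrability condition. Nefness does not supply such a condition. For example, there is a ruled surface with $-K_X$ nef on which the only closed positive current in $c_1(-K_X)$ is twice an elliptic curve \cite[Example 1.7]{dps94}.

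We answer Question \ref{ques.main} in every dimension when the numerical dimension $\nu(X,-K_X)$ is at least $\dim X-1$. Nothing is assumed about sections of $-K_X$ or about the singularities of its metrics.

\begin{thm}[see Theorem \ref{thm.equiv}]\label{thm.main}
Let $X$ be a projective manifold of dimension $n$ such that $-K_X$ is nef and $\nu(X,-K_X)\geq n-1$. Then, $X$ has almost non-negative Ricci curvature. If $X$ is defined over $\overline{\mathbb Q}$, then the metrics can be chosen to be K\"ahler.
\end{thm}

A compact K\"ahler manifold with nef anti-canonical bundle is a flat bundle over a manifold with $c_1=0$, and its fibre is rationally connected (Theorem \ref{thm.structure}). It is enough to impose the numerical condition on this fibre.

\begin{thm}[$=$ Theorem \ref{thm.bundle} $+$ Corollary \ref{cor.three}]\label{thm.main2}
Let $X$ be a compact K\"ahler manifold such that $-K_X$ is nef, and let $F$ be its rationally connected fibre. If $\nu(F,-K_F)\geq\dim F-1$, or if $\dim F\leq3$, then $X$ has almost non-negative Ricci curvature.
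\end{thm}

We do not settle Question \ref{ques.main} in full. The case where $\dim F\geq4$ and $\nu(F,-K_F)\leq\dim F-2$ is left open. Also, when $X$ is not defined over $\overline{\mathbb Q}$, the metrics in Theorem \ref{thm.main} are K\"ahler for a small deformation of $X$, and possibly not for $X$ itself.

The proof has two parts. In Section \ref{sec3}, we bound the diameter of a K\"ahler metric with a lower Ricci bound by the energy of its potential. This reduces Question \ref{ques.main} to a property of $-K_X$ that we call \emph{moderate nefness} (Definition \ref{defn.moderate}). It asks for weights $\varphi$ of curvature at least $-\varepsilon$ such that $\log\int e^{-p\varphi}=o(1/\varepsilon)$ along a sequence $\varepsilon\to0$. The use of average distances and of the Bishop--Gromov inequality in this setting goes back to \cite{dps93, paun}; see also \cite{li-tosatti}.

In Section \ref{sec4}, we prove this property for general nef line bundles of numerical dimension $n-1$.

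\begin{thm}[see Theorem \ref{thm.moderate}]\label{thm.main3}
Let $L$ be a nef line bundle on a projective manifold $X$ of dimension $n\geq2$ with $\nu(X,L)=n-1$. If $X$ and $L$ are defined over $\overline{\mathbb Q}$, then $L$ is moderately nef.
\end{thm}

We work on a very ample hypersurface, where $L$ becomes big, and lift sections by a vanishing theorem. This is the usual approach to non-vanishing in numerical dimension $n-1$ (see, for example, \cite[Theorem 4.2]{liu}). Here, we also need to bound the norms of the lifts. We do so by applying Liouville's inequality to the leading coefficients that define the Chebyshev transform of Witt Nystr\"om \cite{wn}, whose arithmetic version is due to Yuan \cite{yuan}. The closest earlier result is that of Zhang \cite{zhang}. For a nef line bundle that is relatively ample over a curve, he deduces from a height inequality a bound for a Monge--Amp\`ere energy at almost every embedding of the field of definition.

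The two parts are combined in Section \ref{sec5}.

\medskip

All manifolds are connected. We write $dd^c=\sqrt{-1}\partial\overline\partial$, and the curvature of a Hermitian metric with local expression $e^{-\psi}$ is $dd^c\psi$. An integral written without a measure is taken with respect to a fixed smooth volume form of total mass one. The letter $C$ denotes a positive constant that may change from line to line. For standard notions, we refer to \cite{demailly, laz}.

\section{Preliminaries}\label{sec2}

This section collects the known results that we need and the definition of moderate nefness.

\subsection{Nef line bundles}
Let $Z$ be a projective manifold, $A$ a very ample line bundle and $L$ a nef line bundle on $Z$. Then,
\begin{equation}\label{eq.va}
K_Z+(\dim Z+2)A+L \quad\text{is very ample}
\end{equation}
by \cite[Example 1.8.23]{laz}. The next lemma is well known.

\begin{lem}\label{lem.wilson}
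If $L$ is nef and big, then there is a number $c>0$ with the following property. For every large integer $b$, there exists $e\in H^0(Z,bL-A)$ with $\int_Z|e|^{-c}<\infty$.
\end{lem}

\begin{proof}
Set $G=K_Z+(\dim Z+2)A$. Choose $b_0$ and an effective divisor $E\sim b_0L-A-G$. For $b\geq b_0$, add to $E$ a smooth member of $|G+(b-b_0)L|$. The resulting divisor has multiplicity at most $\mu$ at every point, where $\mu$ does not depend on $b$. Its log canonical threshold is at least $1/\mu$, so we can take $c=1/\mu$.
\end{proof}

The following theorem is due to Cao--H\"oring in the projective case and to Matsumura--Wang--Wu--Zhang in general.

\begin{thm}[\cite{cao-horing, mwwz}]\label{thm.structure}
Let $X$ be a compact K\"ahler manifold such that $-K_X$ is nef. Then, there exist a compact K\"ahler manifold $Y$ with $c_1(Y)=0$, a rationally connected projective manifold $F$ and a homomorphism $\rho\colon\pi_1(Y)\to\Aut(F)$ such that
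\[
X\cong(\widetilde Y\times F)/\pi_1(Y),
\]
where $\widetilde Y$ is the universal cover of $Y$ and the action is diagonal.
\end{thm}

We call $F$ the \emph{rationally connected fibre} of $X$. Note that $-K_F$ is nef.

\subsection{Analytic tools}
We use two integrability statements.

\begin{lem}[{\cite[Proposition 4.4.5]{hormander}, \cite{tian}}]\label{lem.skoda}
\
\begin{enumerate}
\item If $v$ is plurisubharmonic on the unit ball of $\mathbb C^n$, $v(0)=0$ and $v<1$, then the integral of $e^{-v}$ over $\{|z|<1/2\}$ is bounded by a constant depending only on $n$.
\item Let $(Z,\omega_0)$ be a compact K\"ahler manifold. There exist $\alpha_Z>0$ and $C$ such that $\int_Ze^{-\alpha_Z(u-\sup u)}\leq C$ for every $\omega_0$-plurisubharmonic function $u$. In particular, $\sup u\leq\int_Zu+C$.
\end{enumerate}
\end{lem}

We also use the Ohsawa--Takegoshi--Manivel theorem in the following form.

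\begin{thm}[\cite{ot, manivel}]\label{thm.ot}
Let $X$ be a projective manifold, $A$ a Hermitian line bundle with curvature $\omega_0>0$, and $H\in|A|$ a smooth divisor. Let $G$ be a Hermitian line bundle with curvature $\Theta$. There is a constant $C$ with the following property. If $\psi$ is a smooth function with $\Theta+dd^c\psi\geq\omega_0$, then every section $u$ of $(K_X+A+G)|_H$ extends to a section $\widetilde u$ on $X$ with
\[
\int_X|\widetilde u|^2e^{-\psi}\leq C\int_H|u|^2e^{-\psi}.
\]
\end{thm}

\subsection{Moderately nef line bundles}

\begin{defn}\label{defn.moderate}
Let $(X,\omega_0)$ be a compact K\"ahler manifold and $L$ a line bundle with a smooth metric of curvature $\theta$. We say that $L$ is \emph{moderately nef} if for all $p>0$ and $\eta>0$ there exist $\varepsilon\in(0,\eta)$ and a smooth function $\varphi\leq0$ such that
\[
\theta+\varepsilon\omega_0+dd^c\varphi\geq0
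\quad\text{and}\quad
\varepsilon\log\int_Xe^{-p\varphi}\leq\eta.
\]
\end{defn}

A change of the metric on $L$ changes $\varphi$ by a fixed smooth function, and a change of $\omega_0$ multiplies $\varepsilon$ by a constant. Hence, the definition depends only on $L$.

\subsection{Nearby embeddings}\label{subsec.nearby}
Let $k\subset\mathbb C$ be a finitely generated field. Write $k=\mathbb Q(t^0)(\xi)$, where $t^0\in\mathbb C^\delta$ is a transcendence basis. On a small polydisc $B$ centred at $t^0$, the roots of the minimal polynomial of $\xi$ are distinct holomorphic functions of $t\in B$. One of them, say $\xi(t)$, satisfies $\xi(t^0)=\xi$. Almost every $t\in B$ has algebraically independent coordinates, and then $(t^0,\xi)\mapsto(t,\xi(t))$ defines an embedding
\[
\sigma_t\colon k\to\mathbb C.
\]
If $k$ is a number field, then $B$ is a point and $\sigma_t$ is the inclusion.

We allow ourselves to shrink $B$. Then, for finitely many given elements $a\in k$, the functions $t\mapsto\sigma_t(a)$ extend to bounded holomorphic functions on $B$, and the same holds for the other roots.

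Let $X$ be a projective manifold defined over $k$. It spreads out to a smooth projective scheme over a finitely generated subring of $k$. This gives a smooth projective family over $B$ whose fibre over $t^0$ is $X$, and whose fibre over almost every $t$ is the conjugate manifold $X^{\sigma_t}$. Since $\sigma_t$ extends to an automorphism of $\mathbb C$, conjugation preserves nefness, very ampleness and intersection numbers.

\section{A diameter estimate}\label{sec3}

In this section, we show that moderate nefness of $-K_X$ gives an affirmative answer to Question \ref{ques.main}. Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n$ with $\int_X\omega_0^n=1$.

\begin{prop}\label{prop.diam}
There is a constant $C_1$, depending only on $(X,\omega_0)$, with the following property. Let $\omega=\omega_0+dd^cu$ be a K\"ahler form with $\sup u=0$ and $\Ric(\omega)\geq-\varepsilon\omega$, where $\varepsilon>0$. Set
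\[
E=1+\int_X(-u)\,\omega^n.
\]
If $C_1\varepsilon E\leq1$, then $\diam(\omega)^2\leq C_1E$.
\end{prop}

\begin{proof}
Let $d_\omega$ be the distance of $\omega$. The $\omega$-length of a curve is at most the integral of $(\tr_{\omega_0}\omega)^{1/2}$ with respect to its $\omega_0$-arc length, and $\int_X(\tr_{\omega_0}\omega)\,\omega_0^n=n$. The segment inequality \cite[Theorem 2.11]{cheeger-colding} on the fixed manifold $(X,\omega_0)$ therefore bounds the average of $d_\omega$ with respect to $\omega_0^n\otimes\omega_0^n$. Hence, there is a point $x_0$ such that $h=d_\omega(x_0,\cdot)$ satisfies $\int_Xh\,\omega_0^n\leq C$.

Set $S=\sum_{i=0}^{n-1}\omega^i\wedge\omega_0^{n-1-i}$, so that $\omega^n-\omega_0^n=dd^cu\wedge S$. Since $h$ is $1$-Lipschitz, $\sqrt{-1}\partial h\wedge\overline\partial h\leq\omega$ almost everywhere. Thus,
\begin{align*}
\int_X\sqrt{-1}\partial h\wedge\overline\partial h\wedge S&\leq\int_X\omega\wedge S=n,\\
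\int_X\sqrt{-1}\partial u\wedge\overline\partial u\wedge S&=\int_X(-u)(\omega^n-\omega_0^n)\leq E.
\end{align*}
Integration by parts and the Cauchy--Schwarz inequality give
\[
\Big|\int_Xh\,(\omega^n-\omega_0^n)\Big|
=\Big|\int_X\sqrt{-1}\partial h\wedge\overline\partial u\wedge S\Big|\leq\sqrt{nE}.
\]
Therefore, the probability measure $\mu=\omega^n$ satisfies $\int_Xh\,d\mu\leq R:=C\sqrt E$.

By the Bishop--Gromov inequality, there is $\Lambda=\Lambda(n)\geq1$ such that $\mu(B(y,3r))\leq\Lambda\,\mu(B(y,r))$ for all $\omega$-balls with $\varepsilon r^2\leq1$. Take $r=3\Lambda R$. If $C_1$ is large, then $\varepsilon r^2\leq1$. By Markov's inequality, the complement of $B(x_0,r)$ has measure at most $1/(3\Lambda)$.

Suppose that $d_\omega(x_0,y)=2r$ for some $y$. Then, $B(x_0,r)$ is disjoint from $B(y,r)$ and contained in $B(y,3r)$. Hence,
\[
\frac23\leq\mu(B(y,3r))\leq\Lambda\,\mu(B(y,r))\leq\frac13,
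\]
which is absurd. Since $X$ is connected, we conclude that $\diam(\omega)\leq4r$.
\end{proof}

\begin{thm}\label{thm.criterion}
Let $X$ be a compact K\"ahler manifold such that $-K_X$ is moderately nef. Let $K$ be a compact Lie group acting on $X$ by biholomorphisms. Then, there are $K$-invariant K\"ahler forms $\omega_i$ and numbers $\varepsilon_i>0$ such that
\[
\Ric(\omega_i)\geq-\varepsilon_i\omega_i
\quad\text{and}\quad
\varepsilon_i\diam(\omega_i)^2\to0.
\]
\end{thm}

\begin{proof}
We take $\omega_0$ to be $K$-invariant, use $\omega_0^n$ as the volume form, and set $\theta=\Ric(\omega_0)$. For $\eta\in(0,1)$, let $\varepsilon$ and $\varphi$ be given by Definition \ref{defn.moderate} with $p=2$. By Jensen's inequality, we may replace $\varphi$ by its average over $K$.

By the Aubin--Yau theorem \cite{aubin, yau}, there is a unique smooth function $\psi$ such that $\omega=\omega_0+dd^c\psi$ is K\"ahler and
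\[
\omega^n=e^{\varepsilon\psi-\varphi}\omega_0^n.
\]
By uniqueness, $\omega$ is $K$-invariant. Moreover,
\[
\Ric(\omega)=\theta+dd^c\varphi+\varepsilon\omega_0-\varepsilon\omega\geq-\varepsilon\omega.
\]
Set $u=\psi-\sup\psi$ and $f=\omega^n/\omega_0^n$. Then, $f=e^{\varepsilon u-\varphi}/\int_Xe^{\varepsilon u-\varphi}$. The denominator is at least $\exp(\varepsilon\int_Xu)\geq1/C$ by Lemma \ref{lem.skoda} (2). Hence, $f\leq Ce^{-\varphi}$. By the inequalities of Jensen and Cauchy--Schwarz,
\[
\frac{\alpha_X}{2}\int_X(-u)\,\omega^n
\leq\log\int_Xe^{-\alpha_Xu/2}f
\leq\frac12\log\int_Xe^{-\alpha_Xu}+\frac12\log\int_Xf^2.
\]
It follows that $E\leq C(1+\log\int_Xe^{-2\varphi})$, and so $\varepsilon E\leq C\eta$. For small $\eta$, Proposition \ref{prop.diam} gives $\varepsilon\diam(\omega)^2\leq C\eta$.
\end{proof}

\section{Moderate nefness in numerical dimension $n-1$}\label{sec4}

In this section, $X$ is a projective manifold of dimension $n\geq2$, and $L$ is a nef line bundle with $\nu(X,L)=n-1$. We fix the following data:
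\begin{itemize}
\item a very ample line bundle $A$ such that $A-K_X$ is ample and $P:=L+A$ is very ample;
\item a smooth irreducible divisor $H=\{s_H=0\}\in|A|$ and a point $x_0\in H$;
\item a basis $f_0,f_1,\dots$ of $H^0(X,P)$ with $f_0(x_0)\neq0$;
\item rational functions $z_1,\dots,z_n$ that are local coordinates centred at $x_0$, with $H=\{z_1=0\}$ near $x_0$.
\end{itemize}
Note that $L^n=0$ and that $L|_H$ is nef and big. Let $k\subset\mathbb C$ be any finitely generated field over which $X$, $L$ and these data are defined. If $X$ and $L$ are defined over $\overline{\mathbb Q}$, then we can choose the data so that $k$ is a number field. Hence, Theorem \ref{thm.main3} is a special case of the following result, in which we use the notation of Subsection \ref{subsec.nearby}.

\begin{thm}\label{thm.moderate}
For almost every $t\in B$, the line bundle $L^{\sigma_t}$ on $X^{\sigma_t}$ is moderately nef.
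\end{thm}

\subsection{The determinant of leading coefficients}
For a nonzero section $u\in H^0(X,mP)$, let $v(u)\in\mathbb N^n$ be the lexicographically smallest exponent that occurs in the Taylor series of $u/f_0^m$ in $z$. Its first entry is the vanishing order of $u$ along $H$. Let $\Gamma_m$ be the set of values of $v$. By \cite[Section 1]{lm},
\begin{equation}\label{eq.okounkov}
\#\Gamma_m=h^0(X,mP)\leq Cm^n,\qquad |\alpha|\leq Cm\quad\text{for }\alpha\in\Gamma_m.
\end{equation}
For large $m$, choose a basis $(b_i)$ of $H^0(X,mP)$ consisting of monomials in $f_0,f_1,\dots$. Set
\[
a_m=\det\big(\text{coefficient of $z^\alpha$ in }b_i/f_0^m\big)_{i,\ \alpha\in\Gamma_m}\in k.
\]
We have $a_m\neq0$, because a nonzero section $u$ has a nonzero coefficient at $v(u)\in\Gamma_m$. The conjugate data on $X^{\sigma_t}$ have the same set $\Gamma_m$, and their determinant is $\sigma_t(a_m)$.

\begin{lem}\label{lem.liouville}
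For almost every $t\in B$, there is a constant $C$ such that $|\sigma_t(a_m)|\geq\exp(-Cm^{n+1})$ for infinitely many $m$.
\end{lem}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We show that there is a finite list $\tau=(\tau_i)$ of elements of $k$ such that
\begin{equation}\label{eq.size}
a_m=Q_m(\tau),\qquad \deg Q_m\leq Cm^{n+1},\qquad \log\|Q_m\|_1\leq Cm^{n+1}.
\end{equation}
Here, $Q_m$ is a polynomial with integer coefficients, and $\|Q_m\|_1$ is the sum of their absolute values. This is Eisenstein's classical argument.

Embed an affine neighbourhood of $x_0$ in an affine space over $k$ with coordinates $(z,w)$ vanishing at $x_0$. We include the functions $f_i/f_0-(f_i/f_0)(x_0)$ among the entries of $w$. Since $z$ is a system of local coordinates, the Jacobian criterion gives equations
\[
w=G(z,w)
\]
on this neighbourhood, where $G$ is a vector of polynomials over $k$ with $G(0,0)=0$ and $\partial_wG(0,0)=0$. Let $\tau$ consist of the nonzero coefficients of $G$ and the values $(f_i/f_0)(x_0)$.

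Treat $\tau$ as a list of indeterminates and solve these equations by recursion. The coefficient of $z^\alpha$ in each entry of $w$ is a polynomial in $\tau$ with non-negative integer coefficients. By induction, its degree is at most $2|\alpha|-1$. When every $\tau_i$ is replaced by $1$, the series converges near $0$ by the implicit function theorem. Consequently, the coefficient of $z^\alpha$ in $b_i/f_0^m$ is an integer polynomial in $\tau$ of degree at most $m+2|\alpha|$ and of norm at most $C^{m+|\alpha|}$. Expanding the determinant and using \eqref{eq.okounkov}, we obtain \eqref{eq.size}.
\end{step}

\begin{step}
Identify $\mathbb Z[t^0]$ with the polynomial ring $\mathbb Z[t]$. Choose a nonzero $R\in\mathbb Z[t]$ such that each $R\tau_i$ is integral over $\mathbb Z[t]$. Then, the norm $N_m$ of $R^{\deg Q_m}a_m$ from $k$ to $\mathbb Q(t)$ is a nonzero element of $\mathbb Z[t]$. The conjugates of $R\tau_i$ have polynomial growth on $\mathbb C^\delta$, so $\deg N_m\leq Cm^{n+1}$.

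Let $B'\subset B$ be a smaller closed polydisc centred at $t^0$. The homogeneous part of top degree of $N_m$ has integer coefficients and is unchanged by translations. By Cauchy's inequality, $\sup_{B'}|N_m|\geq\exp(-Cm^{n+1})$. On the other hand, $R^{\deg Q_m}$ and all the conjugates of $a_m$ are bounded by $\exp(Cm^{n+1})$ on $B$, by \eqref{eq.size}. Therefore, the plurisubharmonic functions
\[
v_m(t)=m^{-n-1}\log|\sigma_t(a_m)|
\]
satisfy $v_m\leq C$ on $B$ and $\sup_{B'}v_m\geq-C$. This proves the lemma if $B$ is a point. Otherwise, the compactness theorem for plurisubharmonic functions shows that $(v_m)$ is bounded in $L^1_{\mathrm{loc}}(B)$. By Fatou's lemma, $\liminf_m|v_m(t)|<\infty$ for almost every $t$. \qedhere
\end{step}
\end{proof}

Fix $t$ as in Lemma \ref{lem.liouville}, and replace all the data by their conjugates under $\sigma_t$. For the rest of this section, we thus assume that
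\begin{equation}\label{eq.good}
|a_m|\geq\exp(-Cm^{n+1})\quad\text{for infinitely many }m,
\end{equation}
and we prove that $L$ is moderately nef. We fix smooth metrics on $L$ and $A$, with curvatures $\theta$ and $\omega_0>0$.

\subsection{Integrability on the hypersurface}

\begin{prop}\label{prop.H}
Let $q>0$. Then, there are numbers $\varepsilon_i>0$ tending to $0$ and smooth functions $\varphi_i\leq0$ on $X$ such that
\[
\theta+\varepsilon_i\omega_0+dd^c\varphi_i\geq0
\quad\text{and}\quad
\varepsilon_i\log\int_He^{-q\varphi_i}\to0.
\]
\end{prop}

\begin{proof}
Let $m$ be a large integer satisfying \eqref{eq.good}. The constants below may depend on $q$, but not on $m$.
\setcounter{step}{0}
\begin{step}
We first choose $\varepsilon$. By the Gram--Schmidt process, $H^0(X,mP)$ has an $L^2$-orthonormal basis $(u_\alpha)_{\alpha\in\Gamma_m}$ with $v(u_\alpha)=\alpha$. Let $c_\alpha$ be the coefficient of $z^\alpha$ in $u_\alpha/f_0^m$. The coefficient matrix of this basis is triangular, and $\|b_i\|_{L^2}\leq e^{Cm}$. Hadamard's inequality gives
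\[
|a_m|\leq\exp(Cm^{n+1})\prod_{\alpha\in\Gamma_m}|c_\alpha|.
\]
By Cauchy's inequality and \eqref{eq.okounkov}, there is a constant $C_0$ such that $\gamma_\alpha:=C_0m-\log|c_\alpha|\geq0$. It follows from \eqref{eq.good} that $\sum_\alpha\gamma_\alpha\leq Cm^{n+1}$.

Set $\Gamma_{m,j}=\{\alpha\in\Gamma_m\mid\alpha_1=m-j\}$. The sum of $1/j$ over the integers $j\in[m^{1/3},m^{2/3}]$ is at least $\frac14\log m$. Hence, for some $j$ in this interval,
\[
\sum_{\alpha\in\Gamma_{m,j}}\gamma_\alpha\leq\frac{Cm^{n+1}}{j\log m}.
\]
Fix this $j$, and set $\varepsilon=j/m$ and $D=1/(\varepsilon\log m)$. Then,
\begin{equation}\label{eq.scale}
\varepsilon\leq m^{-1/3},\qquad D\geq1,\qquad
\sum_{\alpha\in\Gamma_{m,j}}\gamma_\alpha\leq Cm^nD.
\end{equation}
\end{step}

\begin{step}
Set $W=H^0(H,mL+jA)$. Fix $\kappa>0$, and let $U\subset W$ be a subspace with $\dim U\geq\kappa m^{n-1}$. We show that there is $s\in H^0(X,mL+jA)$ with
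\begin{equation}\label{eq.section}
s|_H\in U,\qquad \sup_X|s|\leq1,\qquad \sup_H|s|\geq e^{-CmD},
\end{equation}
where $C$ may depend on $\kappa$.

For $\alpha\in\Gamma_{m,j}$, write $u_\alpha=s_H^{m-j}s_\alpha$ with $s_\alpha\in H^0(X,mL+jA)$. We have $\int_X\log|u_\alpha|\leq0$ by Jensen's inequality, so $\int_X\log|s_\alpha|\leq Cm$. The function $\frac1m\log|s_\alpha|^2$ is $C\omega_0$-plurisubharmonic. Lemma \ref{lem.skoda} (2) then gives $\sup_X|s_\alpha|\leq e^{Cm}$.

The sections $s_\alpha|_H$ form a basis of the image of the restriction map $H^0(X,mL+jA)\to W$. This map is surjective, since $H^1(X,mL+(j-1)A)=0$ by Kodaira's vanishing theorem. Thus, we have an isomorphism
\[
T\colon\mathbb C^{\Gamma_{m,j}}\to W,\qquad T\lambda=\sum_\alpha\lambda_\alpha s_\alpha|_H.
\]
We use the standard norm on the source and the $L^2$-norm on $W$. Note that $\dim W\leq Cm^{n-1}$ and $\|T\|\leq e^{Cm}$.

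Near $x_0$, trivialize $mL+jA$ by $f_0^m(z_1/s_H)^{m-j}$. In this frame, every section of the form $s_\alpha|_H+\sum_{\beta>\alpha}\lambda_\beta s_\beta|_H$ has coefficient $c_\alpha$ at $z_2^{\alpha_2}\cdots z_n^{\alpha_n}$. By Cauchy's inequality, its norm is at least $e^{-Cm}|c_\alpha|$. Together with \eqref{eq.scale}, this gives
\[
|\det T|\geq\prod_{\alpha\in\Gamma_{m,j}}e^{-Cm}|c_\alpha|\geq\exp(-Cm^nD).
\]
Let $\varrho$ be the norm of the restriction of $T$ to $T^{-1}(U)$. By the min--max principle, at least $\dim U$ singular values of $T$ are at most $\varrho$. Hence, $|\det T|\leq\varrho^{\dim U}\exp(Cm^n)$, and so $\varrho\geq e^{-CmD}$. Choose a unit vector $\lambda\in T^{-1}(U)$ with $\|T\lambda\|=\varrho$. Dividing $\sum\lambda_\alpha s_\alpha$ by its supremum on $X$, which is at most $e^{Cm}$, we obtain \eqref{eq.section}.
\end{step}

\begin{step}
We now choose $U$ so that its nonzero elements have mild singularities. Let $c$ be given by Lemma \ref{lem.wilson} for $L|_H$, and let $\alpha_H$ be given by Lemma \ref{lem.skoda} (2) for $(H,\omega_0|_H)$. Fix a large integer $b\geq\max\{4q/c,\,6q/\alpha_H\}$ and a section $e\in H^0(H,bL-A)$ with $|e|\leq1$ and $\int_H|e|^{-c}<\infty$. Write $m=lb+m'$ with $0\leq m'<b$, and set
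\[
U=e^l\cdot H^0\big(H,m'L+(l+j)A\big)\subset W.
\]
Then, $\dim U\geq\kappa m^{n-1}$ for some $\kappa>0$ independent of $m$. Let $s$ be as in \eqref{eq.section}, and write $s|_H=e^lw$. Note that $\sup_H|w|\geq\exp(-CmD)$.

For large $m$, we have $m'\theta+(l+j)\omega_0\leq3l\omega_0$. Hence, $\frac1{3l}\log|w|^2$ is $\omega_0$-plurisubharmonic on $H$. Since $6ql/m\leq\alpha_H$, Lemma \ref{lem.skoda} (2) gives
\[
\int_H|w|^{-4q/m}\leq C\big(\sup_H|w|\big)^{-4q/m}\leq\exp(CD).
\]
Since $4ql/m\leq c$, we also have $\int_H|e|^{-4ql/m}\leq C$. By the Cauchy--Schwarz inequality,
\[
\int_H|s|^{-2q/m}\leq\exp(CD).
\]

Finally, $L+\varepsilon A$ is ample, so there is a smooth function $\chi\leq0$ with $\theta+\varepsilon\omega_0+dd^c\chi\geq0$. The function
\[
\varphi=\frac1m\log\frac{|s|^2+\exp(m\chi)}{2}
\]
is smooth and non-positive, and it satisfies $\theta+\varepsilon\omega_0+dd^c\varphi\geq0$. Moreover,
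\[
\varepsilon\log\int_H\exp(-q\varphi)\leq C\varepsilon D=\frac{C}{\log m}.
\]
We conclude by letting $m\to\infty$. \qedhere
\end{step}
\end{proof}

\subsection{From the hypersurface to $X$}
A subvariety that misses $H$ is finite, and the condition $L^n=0$ limits the multiplicity of an isolated singularity. The next lemma makes this quantitative.

\begin{lem}\label{lem.isolated}
Let $M$ be a very ample Hermitian line bundle on $X$. Let $d$ be a positive integer with $d^n\geq M^n$, and let $N\geq1$. There is a constant $C$ with the following property. If $\tau\in H^0(X,M)^N$ has $L^2$-norm $1$ and $\mu(\tau):=\min_H|\tau|>0$, then
\[
\int_X|\tau|^{-1/(4d)}\leq C\mu(\tau)^{-C}.
\]
\end{lem}

\begin{proof}
We may assume that the metric on $M$ is real-analytic, and that $\mu\leq1$ on the unit sphere $\mathbb S$ of $H^0(X,M)^N$. Then, $\mu$ is a continuous subanalytic function on $\mathbb S$. Take finitely many charts, each containing the closed ball $\overline B(0,2)$, whose unit balls cover $X$. It suffices to work in one of them. We trivialize $M$ there so that every $\tau\in\mathbb S$ becomes a holomorphic map to $\mathbb C^N$ with $|\tau|\leq1$ on $\overline B(0,2)$. Set
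\[
J(\tau,x)=\sum_{|\beta|\leq d}|\partial^\beta\tau(x)|^2,\qquad (\tau,x)\in\mathbb S\times\overline B(0,1).
\]

We claim that $J(\tau,x)=0$ implies $\mu(\tau)=0$. If not, the common zero locus of the entries of $\tau$ misses the ample divisor $H$, so it is finite. Then, $n$ general linear combinations of the entries meet in a finite set. Their intersection number at $x$ is at least $(d+1)^n>M^n$, a contradiction.

By the \L ojasiewicz inequality \cite[Theorem 6.4]{bm}, we obtain $J(\tau,x)\geq\mu(\tau)^C/C$. By Cauchy's inequality, $\sup_{B(x,r)}|\tau|\geq r^dJ(\tau,x)^{1/2}/C$ for $r\leq1$. Hence, for a large constant $C_2$, the number $r=\mu(\tau)^{C_2}/C_2$ satisfies $r\leq1/5$ and
\[
\sup_{B(x,r)}|\tau|\geq r^{2d}\quad\text{for all }x\in\overline B(0,1).
\]

The function $u=\log|\tau|\leq0$ is plurisubharmonic. Therefore, $\sup_{B(x,s)}u$ is a convex function of $\log s$ for $0<s\leq1$. It follows that
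\[
\sup_{B(x,5r)}u-\sup_{B(x,r)}u\leq2d\log5<4d.
\]
Let $y$ be a maximum point of $u$ on $\overline B(x,r)$. We apply Lemma \ref{lem.skoda} (1) to $(u-u(y))/(4d)$ on $B(y,4r)$. Since $B(x,r)\subset B(y,2r)$, we get
\[
\int_{B(x,r)}|\tau|^{-1/(4d)}\leq Cr^{2n}e^{-u(y)/(4d)}\leq Cr^{2n-1/2}.
\]
The unit ball is covered by at most $Cr^{-2n}$ such balls, and the lemma follows.
\end{proof}

\begin{prop}\label{prop.X}
For every $p>0$, there exist a positive integer $q$ and a constant $C$ with the following property. If $0<\varepsilon\leq1/q$ and $\varphi\leq0$ is a smooth function with $\theta+\varepsilon\omega_0+dd^c\varphi\geq0$, then
\[
\log\int_Xe^{-p\varphi}\leq C\Big(1+\log\int_He^{-q\varphi}\Big).
\]
\end{prop}

\begin{proof}
The line bundle $M=K_X+qL+(n+2)A$ is very ample by \eqref{eq.va}. Since $L^n=0$, we have $M^n=O(q^{n-1})$. Thus, $d:=\lceil(M^n)^{1/n}\rceil=O(q^{1-1/n})$, and we can fix $q>p$ such that
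\begin{equation}\label{eq.q}
\frac{2p}{q-p}\leq\frac1{4d}.
\end{equation}
Fix sections $u_1,\dots,u_N$ of $M|_H$ without common zeros. Set $I=\int_He^{-q\varphi}\geq1$.

We apply Theorem \ref{thm.ot} with $G=qL+(n+1)A$ and $\psi=q\varphi$. The curvature condition holds because $q\varepsilon\leq1$. We obtain an extension $\widetilde u\in H^0(X,M)^N$ of $(u_1,\dots,u_N)$ with
\[
\int_X|\widetilde u|^2e^{-q\varphi}\leq CI.
\]
As $\varphi\leq0$ and $\widetilde u|_H$ is fixed, we have $1/C\leq\|\widetilde u\|_{L^2}\leq CI^{1/2}$. Hence, $\tau=\widetilde u/\|\widetilde u\|_{L^2}$ satisfies $\mu(\tau)\geq I^{-1/2}/C$. By Lemma \ref{lem.isolated} and \eqref{eq.q},
\[
\int_X|\widetilde u|^{-2p/(q-p)}\leq CI^C.
\]
H\"older's inequality now gives
\[
\int_Xe^{-p\varphi}\leq
\Big(\int_X|\widetilde u|^2e^{-q\varphi}\Big)^{p/q}
\Big(\int_X|\widetilde u|^{-2p/(q-p)}\Big)^{1-p/q}\leq CI^C. \qedhere
\]
\end{proof}

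\begin{proof}[Proof of Theorem \ref{thm.moderate}]
By Lemma \ref{lem.liouville}, we may assume \eqref{eq.good}. Given $p$, choose $q$ by Proposition \ref{prop.X}, and then choose $\varepsilon_i$ and $\varphi_i$ by Proposition \ref{prop.H}. These satisfy $\varepsilon_i\log\int_Xe^{-p\varphi_i}\to0$.
\end{proof}

\section{Almost non-negative Ricci curvature}\label{sec5}

In this section, we prove Theorems \ref{thm.main} and \ref{thm.main2}.

\subsection{The case $\nu(X,-K_X)\geq n-1$}
We need an equivariant version of Theorem \ref{thm.main}. Let $T$ be an algebraic torus with maximal compact subgroup $T_c$, and let $\Phi$ be a finite group acting on $T$. Both groups may be trivial.

\begin{thm}\label{thm.equiv}
Let $X$ be a projective manifold of dimension $n$ with an algebraic action of $T\rtimes\Phi$. Assume that $-K_X$ is semiample, or that it is nef with $\nu(X,-K_X)\geq n-1$. Then, for every $\eta>0$, there is a $(T_c\rtimes\Phi)$-invariant Riemannian metric $g$ on $X$ with
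\[
\diam(g)^2\cdot\Ric(g)\geq-\eta g.
\]
If $X$ is defined over $\overline{\mathbb Q}$, then $g$ can be chosen to be K\"ahler.
\end{thm}

\begin{proof}
Set $K=T_c\rtimes\Phi$. If $-K_X$ is semiample, then it has a $K$-invariant smooth semipositive metric, and Yau's theorem gives a $K$-invariant K\"ahler metric with non-negative Ricci curvature. This covers the case $n\leq1$. By the basepoint-free theorem, it also covers the case where $-K_X$ is big. So, we assume that $n\geq2$ and $\nu(X,-K_X)=n-1$.

If $X$ is defined over $\overline{\mathbb Q}$, then the assertion follows from Theorems \ref{thm.main3} and \ref{thm.criterion}.

In general, the group $T\rtimes\Phi$ is defined over $\mathbb Q$, since $\Phi$ acts through the character lattice of $T$. We take $L=-K_X$ in Section \ref{sec4}, and choose $k$ so that the action is also defined over $k$. After shrinking $B$, the action extends fibrewise to the family of Subsection \ref{subsec.nearby}. Since $K$ is compact, the equivariant form of Ehresmann's theorem shows that all the fibres are $K$-equivariantly diffeomorphic to $X$. By Theorem \ref{thm.moderate}, some fibre has moderately nef anti-canonical bundle. We apply Theorem \ref{thm.criterion} to this fibre and transport the metrics to $X$.
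\end{proof}

\subsection{Flat bundles}

\begin{thm}\label{thm.bundle}
Let $X$ be a compact K\"ahler manifold such that $-K_X$ is nef, and let $F$ be its rationally connected fibre. If $-K_F$ is semiample or $\nu(F,-K_F)\geq\dim F-1$, then $X$ has almost non-negative Ricci curvature.
\end{thm}

\begin{proof}
We use the notation of Theorem \ref{thm.structure}. By Yau's theorem, $Y$ has a Ricci-flat metric, so we may assume that $\dim F>0$.

The restriction of a K\"ahler class of $X$ to $F$ is $\rho$-invariant. Since $H^1(F,\mathcal O_F)=H^2(F,\mathcal O_F)=0$, it follows that $\rho$ preserves the isomorphism class of a very ample line bundle. Hence, the image of $\rho$ lies in a linear algebraic group acting on $F$. Let $G$ be its Zariski closure.

The group $\pi_1(Y)$ is virtually abelian by \cite{beauville}. So, the identity component of $G$ is the product of a torus $T$ and a vector group $U$. Write $T=T_c\times T_+$, where $T_+$ is the subgroup of points with positive real coordinates. Then, $V=T_+\times U$ is a closed normal real vector subgroup of $G$ with compact quotient. Such an extension splits, so $G=V\rtimes K_0$ with $K_0$ compact. The identity component of $K_0$ is $T_c$. As for any extension of a finite group by a compact torus, we have $K_0=T_c\cdot\Phi$ for a finite subgroup $\Phi$.

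For $s\in[0,1]$, let $\rho_s$ be the composition of $\rho$ with the endomorphism $(v,h)\mapsto(sv,h)$ of $V\rtimes K_0$. The quotients of $\widetilde Y\times F$ defined by the $\rho_s$ form a smooth family of closed manifolds. Hence, $X$ is diffeomorphic to the quotient $X_0$ defined by $\rho_0$, and the image of $\rho_0$ lies in $K_0$.

Given $\eta>0$, Theorem \ref{thm.equiv} provides a $K_0$-invariant metric $g_F$ on $F$ with $\diam(g_F)=1$ and $\Ric(g_F)\geq-\eta g_F$. Take a Ricci-flat metric on $Y$ of diameter at most $1$. The product metric on $\widetilde Y\times F$ descends to a metric $g$ on $X_0$ with $\Ric(g)\geq-\eta g$. Any two points of $X_0$ are joined by the horizontal lift of a minimal geodesic of $Y$ followed by a minimal geodesic of a fibre. Hence, $\diam(g)\leq2$.
\end{proof}

\begin{cor}\label{cor.three}
Let $X$ be a compact K\"ahler manifold such that $-K_X$ is nef. If its rationally connected fibre $F$ has dimension at most $3$, then $X$ has almost non-negative Ricci curvature. In particular, this holds if $X$ is a fourfold that is not rationally connected.
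\end{cor}

\begin{proof}
If $\dim F>0$, then $K_F\not\equiv0$, so $\nu(F,-K_F)\geq1$. By Theorem \ref{thm.bundle}, only the case $\dim F=3$ and $\nu(F,-K_F)=1$ needs to be considered. In this case, $-K_F$ is semiample by the work of Bauer--Peternell \cite{bp} (see also the introduction of \cite{xie}), and Theorem \ref{thm.bundle} applies again.
\end{proof}

\begin{rem}
The bigness of $L|_H$ is used in Step 3 of the proof of Proposition \ref{prop.H}, where it gives $\dim U\geq\kappa m^{n-1}$. If $\nu(X,L)\leq n-2$, then already $\dim W=O(\varepsilon m^{n-1})$, and the determinant estimate is too weak. An affirmative answer to the following question would, by Theorem \ref{thm.criterion}, settle Question \ref{ques.main} for all projective manifolds defined over $\overline{\mathbb Q}$.
\end{rem}

\begin{ques}
Is every nef line bundle on a projective manifold over $\overline{\mathbb Q}$ moderately nef?
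\end{ques}

\end{document}
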